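\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Self duality of Cayley 3-folds from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Introduction}

Cayley (\cite{cayley}) proposed to represent a curve in $\PP^3$ by a single
polynomial $F$ in the Pl\"ucker coordinates, which cuts out on Klein's quadric
$Q = G(1,3) \subset \PP^5$ the 3-fold $Z$ of the lines meeting the curve.
Such a polynomial satisfies on $Z$ the differential equation
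$$ \frac{\partial F}{\partial p_{01}}\frac{\partial F}{\partial p_{23}} -
\frac{\partial F}{\partial p_{02}} \frac{\partial F}{\partial p_{13}}
+ \frac{\partial F}{\partial p_{03}} \frac{\partial F}{\partial p_{12}} = 0,$$
and the same is true when $Z$ is the 3-fold of the tangent lines of a surface.
It is a theorem of classical line geometry that there are no other irreducible
solutions (see \cite{klein}, \cite{jessop}).

Catanese (\cite{cat}, theorem 3.3 of the published version) found a third
description of these 3-folds: they are the hypersurfaces of $Q$ which coincide
with their dual variety. This note gives a short proof of his theorem in full,
that is, of the equivalence of all three conditions for every reduced $Z$
(see theorem \ref{main}).

The proof in \cite{cat} verifies Cayley's equation by two computations in
coordinates, one for curves and one for surfaces, the latter involving the
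second fundamental form. It then obtains self duality from the biduality
theorem, and finally recovers the curve or surface through a case analysis of
the lines contained in $Z$.

Another route is to rewrite Cayley's equation as a rank one condition on
conormal vectors, and to apply the theorem of Gel'fand, Kapranov and Zelevinsky
on coisotropic hypersurfaces (\cite{gkz}, chapter 4, theorem 3.14). Their proof
uses Lagrangian varieties. Kohn (\cite{kohn}) gave a simpler one, based on the
dual varieties of Segre products, and the theorem was extended to higher
codimension by Kohn and Mathews (\cite{km}) and to higher rank by Pratt
(\cite{pratt}). This route gives the classical equivalence, to which one must
still add Catanese's biduality argument.

Here everything follows from one identity. Let a point $x \in \PP^3$ and a line
$L = x \wedge y$ through it move together, and denote derivatives by a prime.
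For every vector $z$ the Leibniz rule gives
$$ \langle L', x \wedge z \rangle = \Vol (x \wedge y \wedge z \wedge x').$$
The left hand side detects the hyperplanes tangent to the locus of $L$ in
$\PP^5$, and the right hand side detects the planes tangent to the locus of $x$
in $\PP^3$. Read from right to left, the identity computes the dual variety of
a Cayley 3-fold. Read from left to right, it produces a curve or a surface from
a solution of Cayley's equation. The remaining implication, from self duality
to Cayley's equation, is immediate.

Thus we need no biduality, no second derivatives, no computation in coordinates
and no separate verification of Cayley's equation. Curves and surfaces,
developable or not, are treated at once.

The ingredients are known. The point where $L$ meets the line $\nabla F(L)$ is
the classical singular point of a singular line of a complex (\cite{jessop}),
and it is also the point used in \cite{cat} to recover the surface.
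Differentiating an incidence relation such as $x \in L$ is a basic tool of
\cite{km} (section 2.2), which is the work closest in method to ours; the
identity above expresses this in Pl\"ucker coordinates. Behind it lies the
classical correspondence between lines of $Q$ and contact elements of $\PP^3$
(see \cite{bhj}, section 5.1). Our contribution is to state the identity as an
equivalence for an arbitrary family of flags (lemma \ref{key}), and to deduce
self duality directly from it, so that this one lemma proves the whole theorem.

\section{Notation and preliminaries}

The ground field $k$ is algebraically closed of characteristic $0$. A non zero
vector and the point which it defines are denoted by the same letter, and
similarly for linear subspaces. If $y$ is a smooth point of a projective
variety $Y$, then $TY_y$ is the embedded tangent space. `General' means: in a
suitable dense open set.

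The characteristic enters through generic smoothness: a dominant morphism of
irreducible varieties has surjective differential at a general point
(\cite{hartshorne}, III.10.4 and III.10.5). We use it in the following form.

\medskip
\noindent
{\bf (S)} {\em Let $B$ be an irreducible variety, $v \colon B \to k^{n+1}
\setminus \{0\}$ a morphism, and $Y \subset \PP^n$ the closure of its image.
At a general point of $B$, the point $v$ is smooth on $Y$, and $TY_v$ is
spanned by $v$ and by its derivatives $v'$ along the tangent vectors of $B$.}

\subsection{Pencils of lines}

Put $V = k^4$, $\PP^3 = \PP(V)$ and $\PP = \PP (\La^2 V)$, and let
$\Vol \colon \La^4 V \to k$ be the determinant. On $\La^2 V$ we have the non
degenerate symmetric form $\langle p,q \rangle := \Vol (p \wedge q)$, with
quadratic form
$$ Q(p) := \tfrac12 \langle p,p \rangle
= p_{01}p_{23} - p_{02}p_{13} + p_{03}p_{12}.$$
The points of the quadric $Q \subset \PP$ are the lines $L = x \wedge y$ of
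$\PP^3$, and two lines $L,M$ meet exactly when $\langle L,M \rangle = 0$.

Two distinct lines which meet can be written as $x \wedge y$ and $x \wedge z$.
They lie in the plane $\pi$ spanned by $x,y,z$, and their span in $\PP$ is the
pencil
$$ \Ga (x,\pi) := \{ L \mid x \in L \subset \pi \}
= \{ x \wedge (ay+bz) \} \subset Q .$$
A {\bf flag} is a triple $(x,L,\pi)$ consisting of a point, a line and a plane
with $x \in L \subset \pi$.

\subsection{Dual varieties and the Cayley bracket}

We identify $\PP$ with its dual space by $p \mapsto p^{\perp}$. The hyperplanes
tangent to a variety $W \subset \PP$ at a smooth point $L$ are then the points
of
$$ N_L := (TW_L)^{\perp},$$
and the {\bf dual variety} $W^{\vee}$ is the closure of the union of the spaces
$N_L$. In particular, it is the union of the duals of the components of $W$.
Since the $N_L$ form a projective bundle over the smooth locus, one gets the
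same closure by using only general points $L$.

For a polynomial $F$ on $\La^2 V$, define the gradient by
$dF = \langle \nabla F, \cdot \, \rangle$, and put
$$\{F,F\} := \langle \nabla F, \nabla F \rangle = 2\, Q(\nabla F).$$
This is twice the left hand side of Cayley's equation.

Let now $F$ be homogeneous of degree $m \geq 1$ and not divisible by $Q$, so
that all the components of the scheme $Z := \{Q = F = 0\}$ have dimension $3$.
Let $L$ be a smooth point of $Z$. Since $\nabla Q (L) = L$, the Jacobian
criterion and Euler's formula give:
\begin{equation}\label{normal}
L,\ \nabla F(L) \ \text{ form a basis of } N_L, \qquad
\langle L, \nabla F (L) \rangle = m F(L) = 0 .
\end{equation}

If $Z$ is reduced, then $(Q,F)$ is the ideal of all the polynomials vanishing
on $Z$, because an ideal of a polynomial ring generated by a regular sequence
has no embedded primes (\cite{eisenbud}, corollary 18.14).

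\section{Cayley 3-folds and their dual varieties}

We adopt the terminology of \cite{cat}.

\begin{defin}
An irreducible 3-fold $W \subset Q$ is a {\bf Cayley 3-fold} in the following
two cases:

i) (honest) $W$ is the set of the lines meeting an irreducible curve;

ii) (tangential) $W$ is the closure of the set of the tangent lines at the
smooth points of an irreducible surface other than a plane.

The polynomial $F$ is a {\bf Cayley form} if all the components of $Z$ are
Cayley 3-folds.
\end{defin}

\begin{rem}\label{uniform}
The two cases have a common description, as for the associated hypersurfaces of
\cite{gkz}. For an irreducible closed subvariety $X \subsetneq \PP^3$ put
$$ I_X := \{ \text{flags } (x,L,\pi) \mid x \in X \setminus \Sing (X), \
TX_x \subset \pi \}, $$
and let $W_X$ be the closure of the image of $I_X$ in $Q$. Choosing first $x$,
then $\pi$, then $L$, we see that $I_X$ is a $\PP^1$-bundle over a
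$\PP^{2 - \dim X}$-bundle over the smooth locus of $X$. Hence $I_X$ is
irreducible of dimension $3$, and $W_X$ is irreducible of dimension at most $3$.

If $X$ is a curve, every line through a smooth point $x$ is coplanar with
$TX_x$, and the lines through a singular point are limits of such lines; so
$W_X$ is the set in i). If $X$ is a surface other than a plane, $W_X$ is the
set in ii). If $X$ is a point or a plane, $W_X \cong \PP^2$. Therefore {\em an
irreducible 3-fold is a Cayley 3-fold exactly when it equals $W_X$ for some
$X$.}
\end{rem}

\begin{theo}[Cayley, Catanese]\label{main}
Let $F$ be a homogeneous polynomial on $\La^2 V$ such that $Z = \{Q = F = 0\}$
is a reduced 3-fold. Each of the following properties implies the other two:

1) $F$ is a Cayley form;

2) $\{F,F\}$ belongs to the ideal $(Q,F)$;

3) $Z^{\vee} = Z$.
\end{theo}

We shall prove $1) \Rightarrow 3) \Rightarrow 2) \Rightarrow 1)$. The first and
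the last step are the two directions of the following lemma.

\begin{lem}\label{key}
Let $B$ be an irreducible locally closed set of flags, and let
$X \subset \PP^3$ and $W \subset Q$ be the closures of the sets of its points
and of its lines. For a general flag $(x,L,\pi) \in B$, $x$ is smooth on $X$,
$L$ is smooth on $W$, and
$$ TX_x \subset \pi \quad \Longleftrightarrow \quad
\Ga (x,\pi) \subset (TW_L)^{\perp}.$$
\end{lem}

\begin{proof}
After shrinking $B$, we can choose a basis adapted to the flag, that is,
morphisms $x,y,z \colon B \to V$ such that $x$ represents the point,
$L = x \wedge y$, and $x,y,z$ span $\pi$.

By (S), at a general point of $B$ the smoothness assertions hold, $TX_x$ is
spanned by $x$ and the derivatives $x'$, and $TW_L$ is spanned by $L$ and the
derivatives
$$L' = x' \wedge y + x \wedge y'.$$
Pair $L$ and $L'$ with the generators $x \wedge y$ and $x \wedge z$ of
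$\Ga(x,\pi)$. Every term has a repeated factor, and so vanishes, except for one:
$$ \langle L', x \wedge z \rangle = \Vol (x' \wedge y \wedge x \wedge z)
= \Vol (x \wedge y \wedge z \wedge x').$$
Hence $\Ga(x,\pi)$ is orthogonal to $TW_L$ if and only if all the $x'$ lie in
$\pi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part I]
$1) \Rightarrow 3)$:

It suffices to show that each component $W$ of $Z$ is self dual. By remark
\ref{uniform}, $W = W_X$ for some $X$. Apply the lemma to $B = I_X$. For a
general flag we get $\Ga (x,\pi) \subset N_L$, and equality holds because
$N_L$ is a line, $W$ being a 3-fold in $\PP^5$. The pencil $\Ga(x,\pi)$
contains $L$, and it lies in $W_X$ by the definition of $W_X$. Since $I_X$
dominates $W$, we conclude that
$$ L \in N_L \subset W \quad \text{for general } L \in W .$$
Taking the closure of the union over these $L$ gives
$W \subset W^{\vee} \subset W$.
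\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part II]
$3) \Rightarrow 2)$:

At a smooth point $L$ of $Z$, (\ref{normal}) gives
$\nabla F(L) \in N_L \subset Z^{\vee} = Z \subset Q$, that is,
$\{F,F\}(L) = 0$. As $Z$ is reduced, its smooth points are dense and
$\{F,F\} \in (Q,F)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part III]
$2) \Rightarrow 1)$:

Let $W$ be a component of $Z$, and let $L \in W \setminus \Sing (Z)$. By 2) we
have $\nabla F(L) \in Q$. So, by (\ref{normal}), $L$ and $\nabla F(L)$ are two
distinct lines which meet, and
$$ N_L = \Ga (x,\pi),$$
where $x$ is their common point and $\pi$ is their common plane. Both $x$ and
$\pi$ are determined by linear systems of constant rank, so they are morphisms
on $W \setminus \Sing(Z)$. The flags $(x,L,\pi)$ therefore form an irreducible
locally closed set $B$, the graph of these morphisms.

Let $X$ be the closure of the set of the points $x$. By the lemma, for general
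$L$ the point $x$ is smooth on $X$ and $TX_x \subset \pi$. This says that
$X \neq \PP^3$ and that $(x,L,\pi) \in I_X$. Thus $W \subset W_X$. By remark
\ref{uniform}, $W_X$ is irreducible of dimension at most $3$, so $W = W_X$ is a
Cayley 3-fold.
\end{proof}

\begin{rem}
The equality $N_L = \Ga(x,\pi)$ of part I shows that the construction of part
III, applied to a 3-fold $W_X$, gives back $X$. Hence a Cayley 3-fold
determines its curve or surface, and it is honest or tangential according as
the map $L \mapsto L \cap \nabla F(L)$ has generic rank $1$ or $2$.
\end{rem}

\begin{rem}
Some appeal to the characteristic, such as (S), is unavoidable. In
characteristic $\ell > 2$, let $\phi$ raise all coordinates to the power
$\ell$, and take $F(p) := \langle p, \phi p \rangle$. Then
$\nabla F(p) = \phi p$, so $\{F,F\} = 2 Q^{\ell}$ and 2) holds. The complete
intersection $Z$ is singular only at points defined over $\FF_{\ell}$, hence it
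is reduced.

Choose $u \in V$ with coordinates linearly independent over $\FF_{\ell}$, so
that the Moore determinant
$\delta := \Vol (u \wedge \phi u \wedge \phi^2 u \wedge \phi^3 u)$ is not zero.
Then $L := u \wedge \phi u$ is a smooth point of $Z$, and
$L + \phi L \in N_L \subset Z^{\vee}$. But
$F(L + \phi L) = \langle L, \phi^2 L \rangle = \delta \neq 0$, so 3) fails.
\end{rem}

\end{document}
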